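\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Bim}{\mathsf{Bim}}
\newcommand{\Hilb}{\mathsf{Hilb}}
\newcommand{\QSys}{\mathsf{QSys}}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\act}[2]{\cC\overset{#1}{\curvearrowright}#2}

\title{Jones projections and the classification of AF-actions of fusion categories}
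\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Hern\'andez Palomares and Jones classified AF-actions of a unitary fusion category by the ordered K-theory of their Q-system crossed products. We give a short and elementary proof of this theorem. We encode a finite dimensional action by a single Jones projection, and use the pull-down identity to show that such a projection is determined up to conjugacy by its $K_0$-class. A back-and-forth argument on these projections then gives the classification.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A unitary fusion category $\cC$ acts on a $\rm C^*$-algebra $A$ through bimodules, by means of a unitary tensor functor $F:\cC\to\Bim(A)$. This notion covers actions of finite groups as well as the symmetries that come from finite depth subfactors. The most accessible examples are the \emph{AF-actions}, which are assembled from actions on finite dimensional algebras by an inductive limit.

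When there is no symmetry, such limits were described by Bratteli \cite{Bra72} and classified by Elliott \cite{Ell76} in terms of ordered $K_0$. Various classes of inductive limit group actions were later classified by equivariant versions of this invariant, see for example \cite{HR85,ES96}. Chen, Hern\'andez Palomares and Jones \cite{CHJ24} settled the problem for all fusion categories. Every Q-system $Q$ in $\cC$ has a crossed product $|Q|_F$, and their invariant $\widehat F$ records the ordered groups $K_0(|Q|_F)$ along with the maps that bimodules induce between them. It is pointed by the class $[A]\in K_0(A)$. The purpose of this paper is to give a simpler proof of their main theorem.

\begin{thmalpha}[\cite{CHJ24}]\label{thm:main}
Let $\cC$ be a unitary fusion category. Two AF-actions $\act{F}{A}$ and $\act{G}{B}$ on unital $\rm C^*$-algebras are equivalent exactly when their pointed invariants $(\widehat F,[A])$ and $(\widehat G,[B])$ are isomorphic.
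\end{thmalpha}

The idea is to follow one vector at a time. We call $p\in F(Q)$ a \emph{Jones projection} if
\[
m^*(p)=p\boxtimes p\qquad\text{and}\qquad \ip{p}{p}=1,
\]
where $m$ is the multiplication of $Q$. There are two things to know about these vectors.
\begin{itemize}
\item They are projections in $|Q|_F$. For an AF-action, every positive class in $K_0(|Q|_F)$ that restricts to $[A]$ contains one, and it is unique up to conjugation by a unitary of $A$ (Proposition \ref{prop:EU}).
\item Every finite dimensional action is freely generated, under the morphisms of $\cC$, by one Jones projection (Proposition \ref{prop:universal}).
\end{itemize}
An isomorphism of invariants therefore lets us pair off Jones projections $p_k$ for $F$ with Jones projections $q_k$ for $G$. The equivalence is then $f(p_k)\mapsto f(q_k)$, where $f$ runs over morphisms of $\cC$.

The proof in \cite{CHJ24} identifies $\widehat F$ with a functor of $\cC$-module functors. It then combines the unitary Ostrik equivalence of 2-categories with the Yoneda lemma to lift natural transformations between finite dimensional invariants. Next it proves that $\widehat F$ is continuous as a functor, factors natural transformations through finite stages, and intertwines first the invariants and then the actions. (In the arXiv version, the factorization lemma assumes that the connecting maps on $K_0$ are injective, which can fail already for $\cC=\Hilb$.) Our argument needs no module categories, no 2-categorical equivalences and no lifting or factoring of natural transformations, and it allows arbitrary connecting maps on $K_0$. Beyond the constructions needed to state the theorem, we quote only textbook facts about categorical traces and about $K_0$ of AF-algebras.

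Several of our ingredients have a history. The pull-down identity, and its use to conjugate Jones projections, come from the work of Pimsner and Popa \cite[\S1]{PP86} on the basic construction of \cite{Jon83}. For finite groups, Izumi \cite[\S2]{Izu04} studied cocycles through the $K_0$-classes of the associated projections. Proposition \ref{prop:universal} is a form of the unitary version \cite[Theorem A.1]{NY18} of Ostrik's theorem \cite{Ost03}; see also \cite{JP17b}. We prove it directly. Treating an action as an algebra of vectors follows \cite{JP17a}. The description of equivalences by linear maps appears in \cite{CHJ24}, and was developed into a general intertwining theory in \cite{GPN23}. The back-and-forth scheme goes back to Bratteli and Elliott. Our contribution is the observation that the entire classification can be carried out on Jones projections.

\subsection{The argument for group actions}

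Two special cases may help to orient the reader; they are not used in the proof. For the trivial group we have $\cC=\Hilb$. Taking $Q=M_n(\bbC)$ gives $|Q|_F=M_n(\bbC)\otimes A$, and the Jones projections are the elements
\[
\frac1n\sum_{j,k}e_{jk}\otimes x_{jk},
\]
where $(x_{jk})$ is a unital system of matrix units in $A$. The class of this projection is $[x_{11}]$. So Proposition \ref{prop:EU} is the familiar existence and uniqueness statement for embeddings of $M_n(\bbC)$.

For an action of a finite group $\Gamma$ and $Q=\bbC[\Gamma]$, we have $|Q|_F=A\rtimes\Gamma$. The Jones projections are now the averages $|\Gamma|^{-1}\sum_g w_gu_g$, where $w$ is a unitary $1$-cocycle and the $u_g$ are the canonical unitaries. Here Proposition \ref{prop:EU} classifies cocycles up to coboundary. For a general Q-system, one Jones projection carries both the matrix units and the cocycle.

\subsection*{Outline}

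Section \ref{sec:prelim} fixes notation. Section \ref{sec:actions} recalls actions and the invariant, and introduces Jones projections. In Section \ref{sec:AF} we establish the two facts above and deduce Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

All $\rm C^*$-algebras are unital and nonzero. Inner products are linear in the second variable.

\medskip

\noindent\textbf{Unitary fusion categories}. We fix a unitary fusion category $\cC$, and suppress its associators and unitors. Its categorical trace satisfies $\Tr(fg)=\Tr(gf)$, and $\Tr(f^*f)>0$ for $f\neq0$. Given an object $Q$, let $\gamma:1_\cC\to\overline Q\otimes Q$ and $\overline\gamma:1_\cC\to Q\otimes\overline Q$ be a standard solution of the conjugate equations. The \emph{partial trace} of $t:Q\otimes a\to Q\otimes b$ is
\[
\Phi(t):=(\gamma^*\otimes\id_b)(\id_{\overline Q}\otimes t)(\gamma\otimes\id_a):a\to b.
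\]
It obeys the rules
\begin{equation}\label{eq:ptr}
\Phi\big((\id\otimes f)\,t\,(\id\otimes g)\big)=f\,\Phi(t)\,g,\qquad
\Phi(t\otimes\id)=\Phi(t)\otimes\id,\qquad
\Tr\circ\,\Phi=\Tr .
\end{equation}
See \cite[\S2.2]{NT13}.

\medskip

\noindent\textbf{K-theory of AF-algebras}. We build $K_0(D)$ from finitely generated projective right modules, and write $[p]:=[pD]$ for a projection $p\in D$. Each such module has a Hilbert module structure, unique up to unitary isomorphism. Suppose that $D^\circ$ is a dense increasing union of finite dimensional unital $*$-subalgebras of $D$. Continuity of $K_0$ and cancellation \cite[Chapters 6 and 7]{RLL00} give the following.
\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} Every class in $K_0^+(D)$ is $[tD^k]$ for some $k$ and some projection $t\in M_k(D^\circ)$.
\item\label{K2} If $p,q\in D^\circ$ are projections and $[p]=[q]$, then $p=v^*v$ and $q=vv^*$ for some $v\in D^\circ$.
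\item\label{K3} A finitely generated projective Hilbert $D$-module of class $[D]$ is unitarily isomorphic to $D$.
\end{enumerate}

\subsection{Q-systems}

A \emph{Q-system} is an object $Q\in\cC$ with an associative multiplication $m:Q\otimes Q\to Q$ and a unit $i:1_\cC\to Q$ such that
\[
m^*m=(m\otimes\id)(\id\otimes m^*)=(\id\otimes m)(m^*\otimes\id)
\qquad\text{and}\qquad mm^*=\id .
\]
These are the Frobenius and separability conditions. The two Frobenius identities are adjoint to each other, so either one suffices.

A bimodule over Q-systems is \emph{unitary} if its two actions satisfy the analogous conditions. The free $R$-$Q$ bimodule $R\otimes Q$ is unitary. The bimodule endomorphisms of a unitary bimodule form a $\rm C^*$-algebra, and its projections cut out unitary bimodules \cite[\S3]{CHJP22}. The category $[\QSys(\cC)]$ has Q-systems as objects, and isomorphism classes of unitary $R$-$Q$ bimodules as morphisms $R\to Q$.

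\section{Actions of fusion categories on \texorpdfstring{$\rm C^*$}{C*}-algebras}\label{sec:actions}

An \emph{action} $\act{F}{A}$ is a unitary tensor functor from $\cC$ to the category $\Bim(A)$ of dualizable $A$-$A$ correspondences, with $F(1_\cC)=A$. Each $F(c)$ is finitely generated projective as a right Hilbert $A$-module.

We will compute with vectors. For $f:c\to d$ and $x\in F(c)$ we abbreviate $F(f)(x)$ to $f(x)$. We suppress the tensorator, so that $x\boxtimes y\in F(c\otimes d)$ for $x\in F(c)$ and $y\in F(d)$. These vectors span $F(c\otimes d)$. The operation $\boxtimes$ is associative, it reduces to the module actions when $c$ or $d$ is $1_\cC$, and
\[
(f\otimes g)(x\boxtimes y)=f(x)\boxtimes g(y),\qquad
\ip{x\boxtimes y}{x'\boxtimes y'}=\ip{y}{\ip{x}{x'}y'}.
\]

\begin{defn}
Actions $\act{F}{A}$ and $\act{G}{B}$ are \emph{equivalent} if there are a $*$-isomorphism $\phi:A\to B$ and natural $A$-$B$ bimodular unitaries $u^c:F(c)\boxtimes_A{}_\phi B\to{}_\phi B\boxtimes_BG(c)$ with $u^{c\otimes d}=(u^c\boxtimes\id)(\id\boxtimes u^d)$.
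\end{defn}

Since $\phi$ is bijective, $x\mapsto x\boxtimes1$ and $y\mapsto1\boxtimes y$ identify the source and target of $u^c$ with $F(c)$ and $G(c)$. Put $u^c(x\boxtimes1)=1\boxtimes h_c(x)$. Then an equivalence is the same as a family of linear bijections $h_c:F(c)\to G(c)$ such that $h_{1_\cC}=\phi$ is a $*$-isomorphism and
\begin{equation}\label{eq:equiv}
h(f(x))=f(h(x)),\qquad h(x\boxtimes y)=h(x)\boxtimes h(y),\qquad h(\ip{x}{y})=\ip{h(x)}{h(y)}.
\end{equation}
Indeed, these identities express that $u$ is natural, coherent and isometric, and the second includes bimodularity. To see that $h_{1_\cC}=\phi$, note that $h_{1_\cC}(a)=\phi(a)w$ for a unitary $w$, and coherence forces $w^2=w$. The inverse equivalence is given by $h^{-1}$.

\subsection{Realization}

Let $Q$ be a Q-system. Its \emph{realization}, or crossed product, is the $\rm C^*$-algebra $|Q|_F$ with underlying space $F(Q)$, unit $i(1)$, and operations
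\begin{equation}\label{eq:real}
xy:=m(x\boxtimes y),\qquad x^*:=\sum_j\ip{x}{a_j}\,b_j,\qquad\text{where }\ m^*i(1)=\sum_ja_j\boxtimes b_j;
\end{equation}
see \cite[\S4]{CHJP22}. The unital $*$-homomorphism $a\mapsto i(a)$ implements the $A$-bimodule structure of $F(Q)$. Let $E:=F(i^*):|Q|_F\to A$, which is an $A$-bimodule map. By \eqref{eq:real} we have $\ip{x^*}{y}=\ip{m^*i(1)}{x\boxtimes y}=E(xy)$, that is,
\[
\ip{x}{y}=E(x^*y).
\]
In particular $E(x^*)=E(x)^*$, and left multiplication is a faithful $*$-representation of $|Q|_F$ on the Hilbert module $F(Q)$. As $\|x\boxtimes y\|\le\|x\|\|y\|$, the $\rm C^*$-norm is at most the Hilbert module norm.

A unitary $R$-$Q$ bimodule $X$ is realized as the $|R|_F$-$|Q|_F$ correspondence $F(X)$. Its actions are defined from those of $X$ just as the product was defined from $m$.

\subsection{The invariant}

\begin{defn}[\cite{CHJ24}]
The functor $\widehat F$ from $[\QSys(\cC)]$ to pre-ordered abelian groups is given by
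\[
\widehat F(Q):=\big(K_0(|Q|_F),K_0^+(|Q|_F)\big),\qquad
\widehat F({}_RX_Q)[Y]:=[Y\otimes_{|R|_F}F(X)].
\]
An \emph{isomorphism of pointed invariants} $(\widehat F,[A])\cong(\widehat G,[B])$ is a natural isomorphism $\alpha:\widehat F\Rightarrow\widehat G$ with $\alpha_{1_\cC}[A]=[B]$.
\end{defn}

We need naturality only for restriction maps. Let $\theta:Q\to R$ be a unital algebra morphism between Q-systems. No compatibility with adjoints is assumed. Then $F(\theta):|Q|_F\to|R|_F$ is a unital ring homomorphism, and modules can be restricted along it.

\begin{lem}\label{lem:res}
Restriction along $F(\theta)$ defines a map $\res_\theta:K_0(|R|_F)\to K_0(|Q|_F)$, and every natural transformation $\widehat F\Rightarrow\widehat G$ commutes with $\res_\theta$.
\end{lem}

\begin{proof}
Make $R$ an $R$-$Q$ bimodule with right action $\mu:=m_R(\id\otimes\theta)$. We replace it by a unitary bimodule in the usual way (cf.\ \cite[\S6]{NY16}). The bimodule map $\mu:R\otimes Q\to R$ has the section $\sigma:=(\mu\otimes\id)(\id\otimes m_Q^*i_Q)$. Here $\mu\sigma=\id$ by separability, and $\sigma$ is a bimodule map by the Frobenius condition. The range projection of the idempotent $\sigma\mu$ lies in the $\rm C^*$-algebra of bimodule endomorphisms of $R\otimes Q$. It cuts out a unitary bimodule $X$ isomorphic to $R$. For every action $F$ we thus have $F(X)\cong|R|_F$ as algebraic $|R|_F$-$|Q|_F$ bimodules, so $\widehat F(X)$ is restriction along $F(\theta)$.
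\end{proof}

\subsection{Jones projections}

\begin{defn}\label{def:jones}
A \emph{Jones projection} over a Q-system $Q$ is a vector $p\in F(Q)$ with $m^*(p)=p\boxtimes p$ and $\ip{p}{p}=1$.
\end{defn}

If $p$ is a Jones projection, then so is $upu^*$ for every unitary $u\in A$. The next lemma justifies the name.

\begin{lem}\label{lem:pulldown}
A vector $p\in F(Q)$ is a Jones projection if and only if
\begin{equation}\label{eq:pulldown}
p=p^*,\qquad E(p)=1,\qquad px=pE(px)\quad\text{for all }x\in|Q|_F .
\end{equation}
In this case $p$ is a projection in $|Q|_F$.
\end{lem}

\begin{proof}
For $x,y\in F(Q)$ we have
\[
\ip{m^*(p)}{x\boxtimes y}=E(p^*xy),\qquad \ip{p\boxtimes p}{x\boxtimes y}=E\big(p^*E(p^*x)y\big).
\]
So $m^*(p)=p\boxtimes p$ holds if and only if $p^*x=p^*E(p^*x)$ for all $x$. When it holds, $p=mm^*(p)=p^2$.

If $p$ is a Jones projection, then taking $x=p$ gives $p^*p=p^*$. Hence $p=p^*$ and $E(p)=\ip{p}{p}=1$, and \eqref{eq:pulldown} follows. Conversely, \eqref{eq:pulldown} gives $m^*(p)=p\boxtimes p$, and then $\ip{p}{p}=E(p^2)=E(p)=1$.
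\end{proof}

Let $p$ be a Jones projection. Then $i^*(p)=1$, and for $f,f':Q\to c$ and $g:Q\to d$ we have
\begin{equation}\label{eq:rules}
f(p)\boxtimes g(p)=\big[(f\otimes g)m^*\big](p),\qquad
\ip{f(p)}{f'(p)}=\big[i^*m(\id\otimes f^*f')m^*\big](p).
\end{equation}
The second formula holds because $p=p^*$ turns its left side into $E\big(p\cdot f^*f'(p)\big)$. What matters is that the morphisms in brackets depend neither on $p$ nor on the action.

\begin{lem}\label{lem:class}
Let $\theta:Q\to R$ be a unital algebra morphism. If $r\in F(R)$ and $\theta^*(r)\in F(Q)$ are both Jones projections, then $\res_\theta[r]=[\theta^*(r)]$. In particular, $\res_i[r]=[A]$ for every Jones projection $r$.
\end{lem}

\begin{proof}
By \eqref{eq:pulldown}, the map $a\mapsto ra$ is a bijection $A\to r|R|_F$ with inverse $E$. Under this bijection, $x\in|R|_F$ acts by $a\mapsto\ip{r}{ax}$. The same description applies to $\theta^*(r)$, and for $x\in|Q|_F$ we have $\ip{r}{a\theta(x)}=\ip{\theta^*(r)}{ax}$. So the two $|Q|_F$-modules are isomorphic. For the last claim take $\theta=i$, so that $\theta^*(r)=1$.
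\end{proof}

\section{Inductive limit actions on AF \texorpdfstring{$\rm C^*$}{C*}-algebras}\label{sec:AF}

\subsection{AF-actions}

An action $\act{F}{A}$ is an \emph{AF-action} if it is unitarily monoidally isomorphic to an inductive limit of actions $F_n$ on finite dimensional $\rm C^*$-algebras $A_n$. The connecting maps $F_n(c)\to F_{n+1}(c)$ are injective, and respect morphisms of $\cC$, the product $\boxtimes$ and inner products. We identify $F_n(c)$ with its image in $F(c)$. All that we use is that the operations of $F_n$ are restrictions of those of $F$, and that the increasing union
\[
F^\circ(c):=\bigcup_nF_n(c)
\]
is dense in $F(c)$. We write $A^\circ:=F^\circ(1_\cC)=\bigcup_nA_n$.

Let $Q$ be a Q-system. The vectors $a_j,b_j$ in \eqref{eq:real} can be chosen in $F_n(Q)$, so $F_n(Q)$ is a finite dimensional unital $*$-subalgebra of $|Q|_F$. The union $F^\circ(Q)$ is dense for the Hilbert module norm, hence also for the $\rm C^*$-norm. Thus \ref{K1}--\ref{K3} apply to $F^\circ(Q)\subseteq|Q|_F$.

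\begin{prop}[Existence and uniqueness]\label{prop:EU}
Let $\act{F}{A}$ be an AF-action and $Q$ a Q-system.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $y\in K_0^+(|Q|_F)$ and $\res_i(y)=[A]$, then $y=[p]$ for a Jones projection $p\in F^\circ(Q)$.
\item If $p,q\in F^\circ(Q)$ are Jones projections and $[p]=[q]$, then $q=upu^*$ for a unitary $u\in A^\circ$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Put $D:=|Q|_F$. By \ref{K1}, $y$ is the class of a module of column vectors $Y=tD^k$, where the projection $t$ has entries in $F^\circ(Q)$. With the inner product $\ip{\xi}{\eta}=E(\xi^*\eta)$, this is a direct summand of the Hilbert $A$-module $F(Q)^k$, and its class is $\res_i(y)=[A]$. By \ref{K3} there is $\xi\in Y$ with
\[
Y=\xi A\qquad\text{and}\qquad\ip{\xi}{\xi}=1.
\]
We may assume that $\xi$ has entries in $F^\circ(Q)$. Indeed, such vectors are dense in $Y$, so one of them has the form $\xi a$ with $a\in A$ and $\|a-1\|<1$. Then $a$ is invertible, $a^*a=\ip{\xi a}{\xi a}$ lies in $A^\circ$, and we replace $\xi$ by $\xi a(a^*a)^{-1/2}$.

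Set $p:=\xi^*\xi\in F^\circ(Q)$. Then $p=p^*$ and $E(p)=1$. For $x\in D$, the vector $\xi x$ belongs to $Y=\xi A$, so
\[
\xi x=\xi\ip{\xi}{\xi x}=\xi E(px).
\]
Multiplying by $\xi^*$ gives $px=pE(px)$. By Lemma \ref{lem:pulldown}, $p$ is a Jones projection. Hence $\xi$ is a partial isometry, and $pD\cong\xi D=Y$.

(2) By \ref{K2}, choose $v\in F^\circ(Q)$ with $v^*v=p$ and $vv^*=q$, and set $u:=E(v)\in A^\circ$. Applying \eqref{eq:pulldown} to $v=qv$ and to $v^*=pv^*$ gives $v=qu$ and $v^*=pu^*$. Therefore
\[
1=E(v^*v)=E(u^*qu)=u^*u .
\]
As $u$ lies in some $A_n$, it is unitary. Finally $q=vv^*=upu^*$.
\end{proof}

\subsection{Finite dimensional actions}

\begin{prop}\label{prop:universal}
Let $H$ be an action on a finite dimensional $\rm C^*$-algebra. There are a Q-system $Q$ and a Jones projection $e\in H(Q)$ such that
\begin{equation}\label{eq:universal}
\cC(Q\to c)\longrightarrow H(c),\qquad f\longmapsto f(e),
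\end{equation}
is bijective for every $c\in\cC$.
\end{prop}

We call such an $e$ \emph{universal} for $H$.

\begin{proof}
\emph{The vector.} Fix a faithful positive functional $\tau$ on $H(1_\cC)$. It makes each $H(c)$ a finite dimensional Hilbert space with inner product $\tau\ip{x}{y}$. For one simple object $c$ from each isomorphism class, choose an orthogonal basis $(x_{c,j})_j$ of $H(c)$ with $\tau\ip{x_{c,j}}{x_{c,j}}=\Tr(\id_c)$. Put $Q:=\bigoplus_{c,j}c$ and $e:=(x_{c,j})_{c,j}\in H(Q)$. Then \eqref{eq:universal} is bijective and
\begin{equation}\label{eq:trace}
\tau\ip{f(e)}{g(e)}=\Tr(f^*g)\qquad\text{for }f,g:Q\to c .
\end{equation}
Both claims hold for simple $c$ by construction, and for all $c$ by taking direct sums.

The element $z:=\ip{e}{e}$ is invertible: we have $1=f(e)$ for some $f:Q\to1_\cC$, so $1\le\|f\|^2z$. Replace $e$ by $ez^{-1/2}$ and $\tau$ by $\tau(z^{1/2}\,\cdot\,z^{1/2})$. This preserves both claims, and now $\ip{e}{e}=1$.

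By \eqref{eq:universal}, a morphism out of $Q$ is determined by its value on $e$. Define $m$ and $i$ by
\[
m^*(e)=e\boxtimes e,\qquad i^*(e)=1 .
\]
The adjoints of the associativity and unit laws hold when evaluated on $e$, so $(Q,m,i)$ is an algebra. It remains to show that it is a Q-system.

\smallskip
\emph{The Frobenius condition.} For each object $d$, define $L:H(d)\to H(Q\otimes d)$ by $L(y):=e\boxtimes y$. Its adjoint is $L^*(x\boxtimes y)=\ip{e}{x}y$, so
\begin{equation}\label{eq:L}
L^*L=\id,\qquad L^*(w\boxtimes e)=L^*(w)\boxtimes e\quad\text{for }w\in H(Q\otimes d).
\end{equation}
For $g:Q\to d$ and $k:Q\to Q\otimes d$, equations \eqref{eq:trace} and \eqref{eq:ptr} give
\[
\tau\ip{L(g(e))}{k(e)}=\Tr\big(m(\id\otimes g^*)k\big)=\Tr\big(g^*\Phi(km)\big)=\tau\ip{g(e)}{\Phi(km)(e)} .
\]
Hence
\begin{equation}\label{eq:Lstar}
L^*(k(e))=\Phi(km)(e).
\end{equation}
With $w=k(e)$, the second identity in \eqref{eq:L} therefore reads
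\[
\Phi\big((k\otimes\id)m^*m\big)=\big(\Phi(km)\otimes\id\big)m^*=\Phi\big((k\otimes\id)(m\otimes\id)(\id\otimes m^*)\big).
\]
So $T:=m^*m-(m\otimes\id)(\id\otimes m^*)$ satisfies $\Phi((k\otimes\id)T)=0$ for all $d$ and $k$. Take $d=\overline Q\otimes Q$ and $k=\overline\gamma\otimes\id_Q$. By the conjugate equations, this says that $S:=(\id_{\overline Q}\otimes T)(\gamma\otimes\id_Q)$ vanishes. Then $\Tr(T^*T)=\Tr(S^*S)=0$, so $T=0$.

\smallskip
\emph{Separability.} Let $s:=mm^*$. By \eqref{eq:L} and \eqref{eq:Lstar}, $e=L^*(m^*(e))=\Phi(m^*m)(e)$, so $\Phi(m^*m)=\id_Q$. The Frobenius condition and associativity give
\[
m^*s=(\id\otimes m)(m^*\otimes\id)m^*=(\id\otimes s)m^*.
\]
Consequently
\[
\Tr(s)=\Tr(m^*m)=\Tr(\id_Q),\qquad
\Tr(s^2)=\Tr(m^*sm)=\Tr\big((\id\otimes s)m^*m\big)=\Tr(s).
\]
Thus $\Tr((s-\id)^2)=0$, and $s=\id$ since $s$ is self-adjoint.
\end{proof}

\subsection{Classification}

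Let $\act{F}{A}$ and $\act{G}{B}$ be AF-actions, and let $\alpha$ be an isomorphism of their pointed invariants. A \emph{matched pair} over a Q-system $Q$ consists of Jones projections $p\in F^\circ(Q)$ and $q\in G^\circ(Q)$ with $\alpha_Q[p]=[q]$.

\begin{lem}\label{lem:extend}
Let $(p,q)$ be a matched pair over $Q$, and suppose $p\in F_n(Q)$. There are a matched pair $(p',q')$ over a Q-system $R$ and a morphism $\theta:Q\to R$ such that $p'$ is universal for $F_n$, $\theta^*(p')=p$ and $\theta^*(q')=q$.
\end{lem}

\begin{proof}
Proposition \ref{prop:universal} provides $R$ and a universal Jones projection $p'\in F_n(R)$. Define $\theta$ by $\theta^*(p')=p$. Both $(\theta^*\otimes\theta^*)m_R^*$ and $m_Q^*\theta^*$ send $p'$ to $p\boxtimes p$, and both $i_Q^*\theta^*$ and $i_R^*$ send $p'$ to $1$. By universality, $\theta$ is a unital algebra morphism.

The class $\alpha_R[p']$ is positive. By Lemmas \ref{lem:res} and \ref{lem:class} it restricts to $\alpha_{1_\cC}[A]=[B]$. Proposition \ref{prop:EU}(1) gives a Jones projection $r\in G^\circ(R)$ with $[r]=\alpha_R[p']$.

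We check that $\theta^*(r)$ is a Jones projection. Since $\theta$ is an algebra morphism, $m_Q^*\theta^*(r)=\theta^*(r)\boxtimes\theta^*(r)$. By \eqref{eq:rules} there is one morphism $\omega:R\to1_\cC$ with
\[
\omega(p')=\ip{\theta^*(p')}{\theta^*(p')}\qquad\text{and}\qquad\omega(r)=\ip{\theta^*(r)}{\theta^*(r)}.
\]
The first value is $\ip{p}{p}=1$, so $\omega=i_R^*$ by universality. Hence the second value is $1$ as well.

Lemmas \ref{lem:res} and \ref{lem:class} now give
\[
[\theta^*(r)]=\res_\theta\alpha_R[p']=\alpha_Q\res_\theta[p']=\alpha_Q[p]=[q].
\]
By Proposition \ref{prop:EU}(2), $q=u\theta^*(r)u^*$ for a unitary $u\in B^\circ$. Take $q':=uru^*$. It is a Jones projection in $G^\circ(R)$ with the same class as $r$, and $\theta^*(q')=q$ because $G(\theta^*)$ is a $B$-bimodule map.
\end{proof}

Using $\alpha^{-1}$, the same lemma holds with the roles of $F$ and $G$ exchanged.

\begin{thm*}[Theorem \ref{thm:main}]
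Two AF-actions $\act{F}{A}$ and $\act{G}{B}$ are equivalent exactly when $(\widehat F,[A])$ and $(\widehat G,[B])$ are isomorphic.
\end{thm*}

\begin{proof}
Let $h$ be an equivalence. By \eqref{eq:equiv} and \eqref{eq:real}, each $h_Q:|Q|_F\to|Q|_G$ is a $*$-isomorphism. For a unitary bimodule $X$, the bijection $h_X$ intertwines the actions on $F(X)$ and $G(X)$. So the maps $K_0(h_Q)$ form an isomorphism of pointed invariants.

Conversely, let $\alpha$ be such an isomorphism. Since $\alpha_{1_\cC}[A]=[B]$, the units $p_0:=1_A$ and $q_0:=1_B$ form a matched pair over $Q_0:=1_\cC$. Apply Lemma \ref{lem:extend} alternately on the two sides. We obtain matched pairs $(p_k,q_k)$ over Q-systems $Q_k$, and integers $n_k\ge k$ for $k\geq1$, such that
\begin{itemize}
\item a single morphism $Q_{k+1}\to Q_k$ sends $p_{k+1}$ to $p_k$ and $q_{k+1}$ to $q_k$;
\item $p_k$ is universal for $F_{n_k}$ when $k$ is odd;
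\item $q_k$ is universal for $G_{n_k}$ when $k>0$ is even.
\end{itemize}
For $c\in\cC$, consider the subspaces
\[
W_k(c):=\big\{(f(p_k),f(q_k)):f\in\cC(Q_k\to c)\big\}\subseteq F^\circ(c)\oplus G^\circ(c).
\]
They increase with $k$ by the first property. For odd $k$, the first coordinate maps $W_k(c)$ bijectively onto $F_{n_k}(c)$. For even $k>0$, the second coordinate maps it bijectively onto $G_{n_k}(c)$. Hence $\bigcup_kW_k(c)$ is the graph of a linear bijection $h_c:F^\circ(c)\to G^\circ(c)$, and
\[
h_c(f(p_k))=f(q_k)\qquad\text{for all }k\text{ and all }f:Q_k\to c.
\]

This formula shows that $h$ commutes with morphisms of $\cC$ and that $h(1)=1$. Any two vectors of $F^\circ$ have the form $f(p_k)$ and $g(p_k)$ for a common $k$. Since $p_k$ and $q_k$ obey the same rules \eqref{eq:rules}, $h$ also respects $\boxtimes$ and inner products. So \eqref{eq:equiv} holds on $F^\circ$.

In particular $h_{1_\cC}:A^\circ\to B^\circ$ is a $*$-isomorphism, because $ab=a\boxtimes b$ and $a^*=\ip{a}{1}$. It is injective on each $\rm C^*$-algebra $A_n$, hence isometric. By the last identity in \eqref{eq:equiv}, every $h_c$ is isometric too. The $h_c$ therefore extend to bijections $F(c)\to G(c)$, which satisfy \eqref{eq:equiv} by continuity. This is an equivalence of actions.
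\end{proof}

\begin{rem}
The naturality of $\alpha$ entered only through Lemma \ref{lem:res}. So AF-actions are already classified by the ordered groups $K_0(|Q|_F)$, the restriction maps along unital algebra morphisms, and the class $[A]$.
\end{rem}

\end{document}
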